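\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\zN}{\mathbb N}
\newcommand{\kAP}{\mathcal{AP}_b}

\title{Averages along arithmetic progressions and linear chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cardeccia and Muro that describes chaotic adjoint operators through arithmetic progressions of return times. The proof averages the orbit along the progressions and uses only the Banach--Alaoglu Theorem. It constructs no invariant set and applies no fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a Banach space $X$ is called hypercyclic when some vector has a dense orbit. It is called chaotic when, in addition, its periodic points are dense (see \cite{BM,GP}). Many stronger forms of hypercyclicity are defined by asking that the sets of times at which an orbit visits the nonempty open sets belong to a prescribed family $\mathcal F$ of subsets of $\zN$; this is $\mathcal F$-hypercyclicity \cite{BMPP,BG}. The definition of chaos is of a different kind, and Bonilla and Grosse-Erdmann \cite{BG} asked whether it can be put in this form.

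\begin{question}\label{q}
Is chaos the same as $\mathcal F$-hypercyclicity for a suitable hereditary upward family $\mathcal F$?
\end{question}

Cardeccia and Muro \cite{CM} gave a positive answer for weak$^*$-weak$^*$ continuous operators on separable dual Banach spaces, and so for all operators on separable reflexive Banach spaces. Their family, $\kAP$, consists of the sets that contain arbitrarily long arithmetic progressions with one common difference $k$.

The substance of their theorem is the existence of periodic points, which they obtain in three steps. A weak$^*$ limit first turns the finite progressions into a vector whose whole $T^k$-orbit stays in a given ball. The closed convex hull of this orbit is then a weak$^*$-compact $T^k$-invariant set. Finally, the Schauder--Tychonoff Theorem gives a fixed point of $T^k$ in that set. The first step goes back to Huang and Ye \cite{HY} for compact systems. It was extended to block families in \cite{CM2}, which also contains a version of the theorem without hypercyclicity. L\'opez-Mart\'inez \cite{LM} carried the same scheme over to dual Fr\'echet spaces under a boundedness assumption.

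In this note we replace the three steps by one observation. If an orbit stays in a closed ball $K$ along a long progression of difference $k$, then its average along that progression lies in $K$ and is almost fixed by $T^k$. Since $(T^k-I)(K)$ is closed, it must contain $0$. The averaging identity is classical: it is the one behind the mean ergodic theorem and the usual proof of the Markov--Kakutani Theorem \cite{Kak,Mar} (see \cite[V.10]{DS}). Our contribution is to apply it directly to the finite pieces of the orbit. This removes both the fixed point theorem and the invariant set that such a theorem requires.

Section \ref{prelim} contains the definitions. The theorem is stated and completely proved at the beginning of Section \ref{main section} (Theorem \ref{main}). Two short subsections follow, on which the proof does not depend. In the first we show that the theorem fails on a reflexive Fr\'echet space (Proposition \ref{shift}). In the second we use the same averages to shorten the proof that $\kAP$-hypercyclic operators have perfect spectrum (Proposition \ref{spectrum}).

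\section{Preliminaries}\label{prelim}

Operators are linear and continuous, scalars are real or complex, and $\zN=\{1,2,\dots\}$. Balls have positive radius. A point $p$ is periodic for $T$ if $T^kp=p$ for some $k\in\zN$. We write
$$N_T(x,U)=\{n\in\zN: T^nx\in U\}.$$
A set $A\subseteq\zN$ belongs to $\kAP$ if there is $k\in\zN$ such that, for every $m\in\zN$, $A$ contains a progression $\{a,a+k,\dots,a+mk\}$. The operator $T$ is \textit{$\kAP$-hypercyclic} if there is a vector $x$ with $N_T(x,U)\in\kAP$ for all nonempty open sets $U$. Here $k$ may depend on $U$. Such a vector $x$ clearly has a dense orbit.

A dual Banach space is always given its dual norm. The only result needed for Theorem \ref{main} is the following.

\begin{theorem}[Banach--Alaoglu, {\cite[V.4]{DS}}]
Every closed ball of a dual Banach space is weak$^*$-compact.
\end{theorem}

\section{From progressions to periodic points}\label{main section}

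Our aim is to prove the main result of \cite{CM}.

\begin{theorem}[Cardeccia--Muro]\label{main}
A weak$^*$-weak$^*$ continuous operator $T$ on a separable dual Banach space is chaotic if and only if it is $\kAP$-hypercyclic.
\end{theorem}

We start with the averaging step. Note that the set $K$ below need not be invariant, and that $y$ may change with $m$.

\begin{lemma}\label{average}
Let $S$ be an operator on a Banach space and let $K$ be a ball. Suppose that for every $m\in\zN$ there is $y$ with $y,Sy,\dots,S^my\in K$. Then $0$ lies in the norm closure of $(S-I)(K)$.
\end{lemma}

\begin{proof}
The average $u=\frac1m(y+Sy+\dots+S^{m-1}y)$ belongs to $K$ by convexity, and
\[
\|Su-u\|=\frac{\|S^my-y\|}{m}\le\frac{\operatorname{diam}K}{m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be an $\kAP$-hypercyclic vector. Since $x$ is hypercyclic, it suffices to find a periodic point in each closed ball $K$. As $K$ has nonempty interior, there is $k$ such that $N_T(x,K)$ contains a progression $\{a,a+k,\dots,a+mk\}$ for every $m$. Lemma \ref{average}, with $S=T^k$ and $y=T^ax$, puts $0$ in the norm closure of $(T^k-I)(K)$. This set is the image of the weak$^*$-compact set $K$ under a weak$^*$-weak$^*$ continuous map. It is therefore weak$^*$-compact, and hence norm closed. Thus $T^kp-p=0$ for some $p\in K$.

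Conversely, let $T$ be chaotic and let $x$ be a hypercyclic vector. Given a nonempty open set $U$, choose $p\in U$ and $k\in\zN$ with $T^kp=p$. For every $m$, the open set $\bigcap_{j=0}^mT^{-jk}(U)$ contains $p$, so it contains some $T^ax$. This says that $\{a,a+k,\dots,a+mk\}\subseteq N_T(x,U)$.
\end{proof}

The second paragraph of the proof is the known argument of \cite{CM,Men}.

The theorem also appears in \cite[Theorem 3.11]{CM} with a third equivalent condition, which is an intermediate step in the proof given there. Following \cite{HY}, $T$ has \textit{dense small periodic sets} if every nonempty open set contains a nonempty closed set $Y$ with $T^k(Y)\subseteq Y$ for some $k\in\zN$. This form of the theorem now follows at once.

\begin{corollary}
For $T$ as in Theorem \ref{main}, the following are equivalent:
\begin{itemize}
\item[i)] $T$ is chaotic;
\item[ii)] $T$ is hypercyclic and has dense small periodic sets;
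\item[iii)] $T$ is $\kAP$-hypercyclic.
\end{itemize}
\end{corollary}

\begin{proof}
For i)$\Rightarrow$ii), take $Y=\{p\}$ with $p$ periodic. For ii)$\Rightarrow$iii), repeat the second paragraph of the preceding proof with any point of $Y$ in place of $p$. The implication iii)$\Rightarrow$i) is part of Theorem \ref{main}.
\end{proof}

\subsection{A backward shift on a Fr\'echet space}

The proof above uses that balls are bounded. It is asked in \cite[Question 4.1]{CM} whether the theorem extends to Fr\'echet spaces. It does not, even for reflexive ones, where every operator is weak$^*$-weak$^*$ continuous. For related examples of frequently hypercyclic shifts on K\"othe spaces that are not chaotic, see \cite{CGM}.

Let $E=\{(3^t-1)/2:t\in\zN\}$ and $E_i=\{n\ge0:\operatorname{dist}(n,E)\le i\}$. Let $X$ be the space of scalar sequences $x=(x_n)_{n\ge0}$ such that
$$\|x\|_i^2:=\sum_{n\ge0}4^{-n}|x_n|^2+\sum_{n\in E_i}|x_n|^2<\infty\qquad\text{for every }i\in\zN.$$
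This is a K\"othe space of order $2$. It is therefore a separable reflexive Fr\'echet space in which the finitely supported sequences are dense \cite[Chapter 27]{MV}. The backward shift $B(x_n)_n=(x_{n+1})_n$ is an operator on $X$, since $\|Bx\|_i\le2\|x\|_{i+1}$.

\begin{proposition}\label{shift}
The operator $B$ is $\kAP$-hypercyclic on $X$, and its only periodic point is $0$.
\end{proposition}

\begin{proof}
If $B^kx=x\ne0$, there is $c>0$ such that every block of $k$ consecutive coordinates of $x$ has an entry of modulus $c$. Since $E_k$ contains infinitely many disjoint such blocks, $\|x\|_k=\infty$, which is impossible.

From now on let $k$ be a power of $3$. For $j,t\in\zN$, the number $2jk-3^t$ is greater than $k$ if $3^t<k$, and is an odd multiple of $k$ otherwise. So $|2jk-3^t|\ge k$, and hence $\operatorname{dist}(jk,E)\ge(k-1)/2$. Let $F$ be the forward shift, and fix $i$ and a finitely supported $v$. For large $k$, the supports of the vectors $F^{jk}v$, $j\ge1$, all miss $E_i$. Consequently
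\begin{equation}\label{tail}
\sum_{j\ge1}\|F^{jk}v\|_i\le\sum_{j\ge1}2^{-jk}\|v\|_i\longrightarrow0\qquad(k\to\infty).
\end{equation}
In particular, if $u$ and $v$ are finitely supported, then $u+F^kv\to u$, while $B^k(u+F^kv)=v$ for large $k$. So $B$ is topologically transitive, and by Birkhoff's Transitivity Theorem \cite[Chapter 2]{GP} it has a hypercyclic vector $x$.

A nonempty open set $U$ contains a set $\{w:\|w-v\|_i<\varepsilon\}$ with $v$ finitely supported. Choose $k$ so that $B^kv=0$ and the left-hand side of \eqref{tail} is less than $\varepsilon$. Given $m$, put $y=\sum_{j=0}^mF^{jk}v$. Then
$$B^{lk}y=\sum_{j=0}^{m-l}F^{jk}v\in U\qquad(0\le l\le m).$$
The open set $\bigcap_{l=0}^mB^{-lk}(U)$ is thus nonempty, so the orbit of $x$ meets it. Hence $N_B(x,U)\in\kAP$.
\end{proof}

\subsection{Isolated points of the spectrum}

Lemma \ref{average} holds on every Banach space, and it gives a quick proof of a second result of \cite{CM}. The original proof passes to the bidual and counts zeros of entire functions, following Shkarin \cite{Shk}. That method also covers the larger class of reiteratively hypercyclic operators \cite{CM2}, which we do not treat.

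\begin{proposition}[Cardeccia--Muro]\label{spectrum}
If $T$ is an $\kAP$-hypercyclic operator on a complex Banach space $X$, then $\sigma(T)$ has no isolated points.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ is isolated in $\sigma(T)$. Let $P\neq0$ be its Riesz projection and put $Q=(T-\lambda I)P$. For $k\in\zN$, define $g_k(z)=(z-\lambda)/(z^k-1)$ near $\lambda$ and $g_k=0$ near the rest of $\sigma(T)$. The zeros of $z^k-1$ are simple, so $g_k$ is holomorphic on a neighborhood of $\sigma(T)$. The holomorphic functional calculus \cite[VII.3]{DS} gives
$$Q=g_k(T)(T^k-I).$$
By Lemma \ref{average}, for each ball $K$ there is $k$ with $0\in\overline{(T^k-I)(K)}$. Hence $0\in\overline{Q(K)}$ for every ball $K$, and shrinking the balls shows that $Q=0$. Therefore $PT^nx=\lambda^nPx$ for all $x$ and $n$. If $x$ is hypercyclic, these vectors are dense in $P(X)\ne\{0\}$. This is impossible, because their norms form a geometric sequence.
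\end{proof}

\section{Final comments and questions}

In the proof of Theorem \ref{main}, the weak$^*$ topology serves only to show that $(T^k-I)(K)$ is norm closed for every $k$ and every closed ball $K$. The equivalence therefore holds for any Banach space operator with this property. Some assumption is necessary, since \cite{CM} contains a weighted shift on $c_0$ that is $\kAP$-hypercyclic and not chaotic.

Without such an assumption the averages give only approximate periodic points. In particular, our argument does not decide Question \ref{q} for general operators, nor the following question from \cite{CM}.

\begin{question}
Must an operator with dense small periodic sets have a dense set of periodic points?
\end{question}

\end{document}
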